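\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\cri}{{\sf cr}}
\newcommand{\crl}{{\sf crl}}
\newcommand{\crim}{{\sf crl}(M,g)}
\newcommand{\crimp}{{\sf crl}_p(M,g)}
\newcommand{\lcg}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Critical lengths and lower curvature bounds]{Critical lengths of loops between positive sectional and positive Ricci curvature}
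\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a compact and simply-connected $n$-manifold of sectional curvature $K\ge 1$ the critical lengths of the lowest homology classes of the based and the free loop space are at most $2\pi$. Rademacher showed that equality characterizes the round sphere. We prove his theorem under the weaker assumption $\Ric_l\ge l$ on an intermediate Ricci curvature with $l\le n/2$. For $K\ge 1$ we estimate the critical lengths linearly by the radius, which gives stability in every dimension.

For $\Ric\ge n-1$ the bound $2\pi$ fails for both critical lengths. The optimal bound for based loops lies between $(n-3)\pi$ and $n\pi$, and it equals $n\pi$ if $n\equiv 4 \bmod 6$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $(M,g)$ be a compact and simply-connected Riemannian manifold of dimension $n\ge 2$. We write $\Omega_{pq}M$ for the space of $H^1$-paths $[0,1]\to M$ from $p$ to $q$, $\Omega_pM=\Omega_{pp}M$ for the {\em based loop space}, $\Lambda M$ for the {\em free loop space} and $\Lambda^0M$ for the point curves. On these spaces we have the energy $E(\gamma)=\frac12\int_0^1\|\gamma'\|^2\,dt$ and the length $L$. The {\em critical value} $\cri(h)$ of a homology class $h$ is the infimum of all $a$ for which $h$ has a representative in $\{E\le a\}$.

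Let $k\le n-1$ be the largest integer such that $M$ is $k$-connected, and let $s$ be the smallest prime with $H_k(\Omega_pM;\z_s)\ne0$. Following Rademacher~\cite{Ra1} we consider the {\em critical lengths}
\begin{align*}
\crim&=\max\{\sqrt{2\cri(h)}\,;\,h\in H_k(\Lambda M,\Lambda^0M;\z_s)\},\\
\crimp&=\max\{\sqrt{2\cri(h)}\,;\,h\in H_k(\Omega_pM;\z_s)\}.
\end{align*}
For a sphere, $k=n-1$, $s=2$ and there is just one non-zero class. If $\lcg$ is the length of a shortest non-trivial closed geodesic, then
\begin{equation}
\label{eq:order}
\lcg\le\crim\le\crimp\qquad\text{for all }p\in M.
\end{equation}

For $1\le l\le n-1$ the condition $\Ric_l\ge l$ means that $\sum_{i=1}^lK(v,e_i)\ge l$ for all orthonormal vectors $v,e_1,\dots,e_l$. It becomes weaker as $l$ increases, from $K\ge1$ for $l=1$ to $\Ric\ge n-1$ for $l=n-1$. The case $l=1$ of our first result is the main theorem of~\cite{Ra1}.

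\begin{theorem}
\label{thm:one}
Let $(M^n,g)$ be compact and simply-connected with $\Ric_l\ge l$ for some $l\le n/2$.

\smallskip
(a) $\crim\le\crimp\le2\pi$ for all $p\in M$.

\smallskip
(b) If one of these numbers exceeds $\pi$, then $M$ is homeomorphic to $S^n$.

\smallskip
(c) If one of them equals $2\pi$, in particular if $\lcg=2\pi$, then $(M,g)$ is isometric to the sphere of constant curvature $1$.
\end{theorem}

For $l=1$ we make Part (c) quantitative. Put $d_p=\max_qd(p,q)$, so that $\rad(M,g)=\min_pd_p$ is the {\em radius}.

\begin{theorem}
\label{thm:two}
Let $(M^n,g)$ be compact and simply-connected with $K\ge1$. Then for all $p\in M$
$$\crimp\le\pi+\max\{d_p,\pi/2\}.$$
For $n=2$ we have $\crimp\le\pi+d_p$.
\end{theorem}

A manifold with $\Ric\ge n-1$ and radius close to $\pi$ is Gromov--Hausdorff close to the unit sphere by Colding~\cite{Co1,Co2}, and diffeomorphic to it by Cheeger \& Colding~\cite{CC}. Together with~\eqref{eq:order} this gives

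\begin{corollary}
\label{cor:stability}
Let $(M^n,g)$ be as in Theorem~\ref{thm:two}, let $\epsilon<\pi/2$, and assume $\crim\ge2\pi-\epsilon$ or $\lcg\ge2\pi-\epsilon$.

\smallskip
(a) $\rad(M,g)\ge\pi-\epsilon$.

\smallskip
(b) For every $\delta>0$ there is $\epsilon(n,\delta)>0$ such that for $\epsilon\le\epsilon(n,\delta)$ the manifold is diffeomorphic to $S^n$ and has Gromov--Hausdorff distance at most $\delta$ from the unit sphere.
\end{corollary}

In view of the theorems of Myers and Cheng one would like to have Theorem~\ref{thm:one}(a),(c) for $\Ric\ge n-1$. This is false, and the correct bound for based loops grows linearly with the dimension. Let
$$\nu(n)=\begin{cases}
n,&n\equiv4\\ n-1,&n\equiv1,3\\ n-2,&n\equiv0,2\\ n-3,&n\equiv5
\end{cases}\pmod 6 .$$

\begin{theorem}
\label{thm:three}
Let $n\ge3$ and $\epsilon>0$.

\smallskip
(a) If $(M^n,g)$ is compact and simply-connected with $\Ric_l\ge l$ and $l>n/2$, then $\crimp<\lceil n/(n-l)\rceil\,\pi$ for all $p$. In particular $\crimp<n\pi$ if $\Ric\ge n-1$.

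\smallskip
(b) There are a metric $g$ on $S^n$ with $\Ric\ge n-1$ and a point $p$ such that $\crl_p(S^n,g)>\nu(n)\pi-\epsilon$. Hence the bound $n\pi$ is optimal for $n\equiv4\bmod6$.

\smallskip
(c) There is a metric $g$ on $S^7$ with $\Ric\ge6$ and $\crl(S^7,g)>4\pi-\epsilon$.
\end{theorem}

\begin{remark}
(a) For $K\ge1$ the rigidity statement for $\lcg$ was claimed by Itokawa \& Kobayashi~\cite{IK} and proved in~\cite{Ra1}. That proof rests on Rauch's second comparison theorem, which needs a bound on the sectional curvature. We work instead with relative cohomology classes of path spaces and continue them as the end point moves.

(b) Stability of $\lcg$ for $n=2$ is due to M\'aximo \& Stufflebeam~\cite{MS}. They argue by compactness and obtain no rate. On spheres one has $\crimp\ge2d_p$, cf.~\cite[Prop.~3]{Ra1}. So if $K\ge1$ and $\crimp>3\pi/2$, then
$$\pi-d_p\le2\pi-\crimp\le2(\pi-d_p),$$
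and the linear rate in Theorem~\ref{thm:two} is the right one. By the examples of Balacheff, Croke \& Katz~\cite{BCK}, $2d_p$ is not an upper bound for $\crimp$, even near the round metric.

(c) For $\Ric\ge n-1$ Rotman~\cite{Ro} obtained the bound $8\pi(n-1)$ and Rademacher~\cite{Ra2} the non-strict bound $n\pi$. The main content of Theorem~\ref{thm:three} is the lower bounds.

(d) Our examples have short closed geodesics, and we do not know whether $\Ric\ge n-1$ implies $\lcg\le2\pi$. We also leave open whether Theorem~\ref{thm:one}(a) holds for $n/2<l<n-1$, or for $l=n-1$ in dimensions $3$ and $5$.
\end{remark}

\section{Index comparison results}
\label{sec:index}

Assume $\Ric_l\ge l$ and put $m=n-l$. Let $c$ be a geodesic parametrized by arc length and $\ind(c)$ its index with fixed end points. We identify the normal spaces of $c$ with $\R^{n-1}$ by parallel transport and write the curvature operator along $c$ as $I+B(t)$. Then $B(t)$ has non-negative trace on every subspace of dimension at least $l$. If $l\le n/2$, then
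\begin{equation}
\label{eq:pinching}
\|B(t)\|\le l\,\tr B(t).
\end{equation}
This is clear for $n=2$. For $n\ge3$ we have $l\le n-2$, so the eigenvalues $b_1\le\dots\le b_{n-1}$ satisfy $b_{n-1}\le\tr B$ and $b_1\ge-(l-1)b_{n-1}$.

Part (a) of the next lemma is well known. For related rigidity statements see Guijarro \& Wilhelm~\cite{GW}.

\begin{lemma}
\label{lem:index}
(a) If $L(c)>\pi$, then $\ind(c)\ge m$.

(b) If $l>n/2$ and $L(c)\ge\lceil n/m\rceil\pi$, then $\ind(c)\ge n$.

(c) If $l\le n/2$ and $L(c)\ge2\pi$, then $\ind(c)\ge n-1$. Equality implies $L(c)=2\pi$ and $B\equiv0$.
\end{lemma}

\begin{proof}
If the index form is non-positive on a space of fields containing no non-zero Jacobi field, then the dimension of this space is at most $\ind(c)$. Recall also that a non-zero Jacobi field does not vanish on an interval.

For an interval $J=[t_0,t_0+\pi]$ and $w\in\R^{n-1}$ consider the field $\sin(t-t_0)w$ on $J$, extended by zero. Its index form is
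$$Q_J(w)=-\int_J\sin^2(t-t_0)\langle B(t)w,w\rangle\,dt .$$
The sum of the $l$ largest eigenvalues of $Q_J$ is non-positive. Hence either $Q_J$ has $m$ negative eigenvalues, or these $l$ eigenvalues all vanish and $Q_J\le0$. In both cases $Q_J\le0$ on a subspace of dimension $m$. This proves (a). Using two intervals it also gives $\ind(c)\ge2m\ge n$ in (c) if $L(c)>2\pi$.

(b) There are $\lceil n/m\rceil\ge3$ non-overlapping intervals $J$. If each $Q_J$ has $m$ negative eigenvalues, we are done. Otherwise some $Q_J\le0$. Together with one non-positive field on a second interval we obtain an $n$-dimensional non-positive space, whose elements vanish on a third interval.

(c) Let $L(c)=2\pi$ and $\ind(c)\le n-1<2m$, and let $J,J'$ be the two halves. One of the two forms, say $Q_J$, is non-positive, hence $\ind(c)=n-1$. If $Q_{J'}(w)<0$ for some $w$, we obtain an $n$-dimensional non-positive space whose null vectors vanish on $J'$, a contradiction. Thus $Q_{J'}\ge0$. Taking the trace and using~\eqref{eq:pinching} we get $B=0$ on $J'$. Now $Q_{J'}=0$, and we can exchange $J$ and $J'$.
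\end{proof}

Let $Y$ be a matrix solution of $Y''+(I+B)Y=0$ with $Y(0)=0$ and $Y'(0)$ invertible, and put $U=Y'Y^{-1}$. If $c(t)$ is not conjugate to $p=c(0)$, then $U(t)$ is the Hessian on $c'(t)^\perp$ of the branch of $\|\exp_p^{-1}\|$ determined by $c$. We need the Laplace comparison beyond the first conjugate points.

\begin{lemma}
\label{lem:laplace}
Let $l\le n/2$. There is $\eta>0$ with the following property. If $3\pi/2\le T<2\pi$, if $\|B\|\le\eta$ on $[0,3\pi/2]$ and if there is no conjugate point in $[3\pi/2,T]$, then $\tr U(T)\le(n-1)\cot T$.
\end{lemma}

\begin{proof}
Put $T_0=3\pi/2$. The operator $d^2/dt^2+1$ with Dirichlet conditions on $[0,T_0]$ is invertible. So for small $\eta$ there is a matrix function $Z$ with
$$Z''+(I+B)Z=-\sin t\,B,\qquad Z(0)=Z(T_0)=0,$$
and $\|Z\|_{L^2}\le C\|\sin t\,B\|_{L^2}$. We may take $Y=\sin t\,I+Z$, and then $Y(T_0)=-I$. Integration of $(\sin t\,Y'-\cos t\,Y)'=-\sin t\,BY$ gives
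$$U(T_0)=-\int_0^{T_0}\sin^2t\,B\,dt-\int_0^{T_0}\sin t\,BZ\,dt .$$
By~\eqref{eq:pinching} the trace of the last term is at most $C'\eta\int_0^{T_0}\sin^2t\,\tr B\,dt$, where $C'$ depends only on $n$. Hence $\tr U(T_0)\le0=(n-1)\cot T_0$ for small $\eta$. The claim follows from the Riccati inequality $(\tr U)'\le-(\tr U)^2/(n-1)-(n-1)$.
\end{proof}

\section{Morse theory on path spaces}
\label{sec:morse}

Fix $p\in M$ and write $\Omega_z=\Omega_{pz}M$ and $\Omega_z(a)=\{\gamma\in\Omega_z\,;\,L(\gamma)<a\}$. By reparametrization the inclusion of $\{E<a^2/2\}$ into $\Omega_z(a)$ is a weak homotopy equivalence. We use two standard facts, which hold without any non-degeneracy assumption, cf.~\cite[\S\S16, 17, 22]{Mi} and~\cite{Ra2}.
\begin{enumerate}
\item[(M1)] For $j\ge1$ and $0\ne h\in H_j(\Omega_p;\z_s)$ there is a geodesic loop at $p$ of length $\sqrt{2\cri(h)}$ and index at most $j$.
\item[(M2)] If all geodesics in $\Omega_z$ of length $\ge a$ have index $\ge j$, then the pair $(\Omega_z(b),\Omega_z(a))$ is $(j-1)$-connected for $a<b\le\infty$.
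\end{enumerate}

For the rest of this section let $a_0$ be a number such that
\begin{equation}
\label{eq:azero}
\ind(c)\ge n-1\quad\text{for all geodesics $c$ starting at $p$ with }L(c)>a_0 .
\end{equation}
Put $\HH_z(a)=H^{n-1}(\Omega_z,\Omega_z(a);\z_2)$. For $a_0<a<b$ we have $H^{n-2}(\Omega_z(b),\Omega_z(a);\z_2)=0$ by (M2). Therefore the restriction $\HH_z(b)\to\HH_z(a)$ is {\em injective}. We regard it as an inclusion and define
$$\HH_z=\bigcup_{a>a_0}\HH_z(a),\qquad\lambda(\phi)=\sup\{a\,;\,\phi\in\HH_z(a)\}.$$
Since cycles are compact, $\lambda(\phi)$ is finite for $\phi\ne0$.

Let $\phi\in\HH_z$ and let $\sigma$ be a path from $z$ to $w$ with $L(\sigma)<\lambda(\phi)-a_0$. We call such a path {\em admissible}. Concatenation with the reversed path $\bar\sigma$ is a homotopy equivalence $\Omega_w\to\Omega_z$ which increases lengths by $L(\sigma)$. Pulling $\phi$ back we obtain $\phi_\sigma\in\HH_w$ with
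\begin{equation}
\label{eq:lipschitz}
\lambda(\phi_\sigma)\ge\lambda(\phi)-L(\sigma).
\end{equation}
This is a cohomological version of~\cite[Lem.~1]{Ra1}. The class $\phi_\sigma$ does not change under homotopies of $\sigma$ through admissible paths with fixed end points, and $(\phi_\sigma)_\tau=\phi_{\sigma*\tau}$ if $\sigma*\tau$ is admissible.

Denote by $[w,w']$ the minimal geodesic between nearby points. Let $\sigma'$ be a path from $z$ to $w'$ which is sufficiently close to $\sigma$. Then $\sigma'$ is homotopic to $\sigma*[w,w']$, and $\sigma$ to $\sigma'*[w',w]$, through admissible paths. Hence
\begin{equation}
\label{eq:transport}
\phi_{\sigma'}=(\phi_\sigma)_{[w,w']},\qquad\phi_\sigma=(\phi_{\sigma'})_{[w',w]}.
\end{equation}
These two equations imply the following unique continuation property.

\begin{lemma}
\label{lem:continuation}
Let $\phi\in\HH_p$. In the space of pairs $(\alpha,\beta)$ of admissible paths from $p$ with a common end point, the condition $\phi_\alpha=\phi_\beta$ is open and closed.\qed
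\end{lemma}

A family of non-zero classes $\phi_z\in\HH_z$, defined for $z$ in an open subset of $M$, is called {\em parallel} if $\phi_w=(\phi_z)_{[z,w]}$ for every $z$ and all $w$ near $z$.

\begin{lemma}
\label{lem:barrier}
For a parallel family the function $\lambda(z)=\lambda(\phi_z)$ is continuous. For every $z$ there is $v\in T_pM$ with $\exp_pv=z$ and $\|v\|=\lambda(z)$, such that the geodesic $c_v(t)=\exp_p(tv)$, $t\in[0,1]$, has index $n-1$ and
\begin{equation}
\label{eq:barrier}
\lambda(\exp_pv')\le\|v'\|\qquad\text{for all $v'$ near $v$.}
\end{equation}
In particular $\lambda$ has no local minimum.
\end{lemma}

\begin{proof}
Continuity follows from~\eqref{eq:lipschitz} and~\eqref{eq:transport}. As in~\cite{Ra1} we choose regular values $z_i\to z$ of $\exp_p$, so that $E$ is a Morse function on $\Omega_{z_i}$. Put $\lambda_i=\lambda(z_i)$. For all small $\epsilon>0$ the class $\phi_{z_i}$ has non-zero restriction to the pair $(\Omega_{z_i}(\lambda_i+\epsilon),\Omega_{z_i}(\lambda_i-\epsilon))$. Hence it takes the value $1$ on the descending cell of some geodesic $c_{v_i}$ of length $\lambda_i$ and index $n-1$. We may assume $v_i\to v$. Then $\|v\|=\lambda(z)$ and $\ind(c_v)\le n-1$, with equality by~\eqref{eq:azero}.

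Choose an $(n-1)$-dimensional space of fields along $c_v$ on which the index form is negative definite, and a small disc $D$ about $0$ in it. Parallel transport from $p$ identifies the fields along $c_v$ with those along $c_{v'}$. We obtain maps
$$e_{v'}:D\longrightarrow\Omega_{z'},\qquad e_{v'}(X)=\exp_{c_{v'}}X,\qquad z'=\exp_pv'.$$
For $v'$ near $v$ the function $E\circ e_{v'}$ has a unique and non-degenerate maximum at $0$, and $e_{v'}(\partial D)\subset\Omega_{z'}(b)$ for a fixed $b\in(a_0,\lambda(z))$. The value of $\phi_{z'}$ on $e_{v'}$ equals the value of $\phi_z$ on $e_{v'}*[z',z]$. By homotopy invariance it is independent of $v'$ near $v$. It is equal to $1$, because $e_{v_i}$ represents the descending cell of $c_{v_i}$. All paths in $e_{v'}(D)$ have length at most $\|v'\|$. So $\phi_{z'}\notin\HH_{z'}(a)$ for $a>\|v'\|$, which is~\eqref{eq:barrier}. For the last statement take $v'=(1-\epsilon)v$.
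\end{proof}

\begin{remark}
\label{rem:class}
Let $M$ be a homotopy sphere with $a=\crimp>a_0$. The generator of $H^{n-1}(\Omega_p;\z_2)$ vanishes on $\Omega_p(a)$. Hence it lifts to a class $\phi\in\HH_p$ with $\lambda(\phi)\ge\crimp$. Every $\phi_\sigma$ is again a lift of the generator, so $\phi_\sigma\ne0$.
\end{remark}

\section{Proofs of Theorems 1 and 2}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By~\eqref{eq:order} it suffices to treat $\crimp$.

(a) This follows from (M1) and Lemma~\ref{lem:index}(c), since $k\le n-1$.

(b) By (M1) and Lemma~\ref{lem:index}(a) we have $k\ge n-l\ge n/2$. By Poincar\'e duality $M$ is a homotopy sphere. It is homeomorphic to $S^n$ by the theorems of Smale, Freedman and Perelman.

(c) Let $\crimp=2\pi$. All geodesics of length $2\pi$ have index $\ge n-1$. By compactness and lower semicontinuity of the index, \eqref{eq:azero} holds for some $a_0<2\pi$. Take $\phi$ as in Remark~\ref{rem:class}. Let $V$ be an open ball about $p$ whose radius is smaller than $2\pi-a_0$, $\pi/2$ and the injectivity radius. By~\eqref{eq:transport} the family $\phi_z=\phi_{[p,z]}$ is parallel on $V$. Put $\rho=d(p,\cdot)$. By~\eqref{eq:lipschitz}
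$$u:=\lambda+\rho-2\pi\ge0\qquad\text{on }V.$$
We treat $u$ like the excess function in the maximum principle proof of Cheng's maximal diameter theorem. Let $S$ be its zero set in $V\setminus\{p\}$. Lemma~\ref{lem:barrier} at $z=p$ yields a geodesic loop, which has length $2\pi$ by Lemma~\ref{lem:index}(c). By~\eqref{eq:barrier} its points near the end lie in $S$. So $S$ is non-empty, and it is closed in $V\setminus\{p\}$.

Let $z\in S$ and let $v$ be given by Lemma~\ref{lem:barrier}. Put $T=\|v\|=2\pi-\rho(z)$ and $c(t)=\exp_p(tv/T)$. For $v'$ near $v$ we have
\begin{equation}
\label{eq:excess}
f(v'):=\|v'\|+\rho(\exp_pv')-2\pi\ge u(\exp_pv')\ge0,\qquad f(v)=0 .
\end{equation}
The radial derivative of $f$ at $v$ vanishes, so $c'(T)=-\nabla\rho$. Therefore $c(2\pi)=p$, and $f$ vanishes near $v$ on the ray through $v$. Choose a non-conjugate $t<T$ close to $T$. Then~\eqref{eq:excess} gives $U(t)\ge-\Hess\rho$ on $c'(t)^\perp$. Both sides solve the Riccati equation along $c$, and the right hand side is defined on $[t,2\pi)$. So the inequality persists, and there is no conjugate point in $[t,2\pi)$. Thus $c|[0,2\pi]$ has index $n-1$, and $B\equiv0$ along it by Lemma~\ref{lem:index}(c).

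Now Lemma~\ref{lem:laplace} applies to the geodesics near $c|[0,T]$. We regard $f$ as a smooth function near $z$. Using the usual Laplace comparison for $\rho$, and $2\pi-\rho\le\|v'\|<2\pi$, we obtain
$$\Delta f\le(n-1)\left(\cot\|v'\|+\cot\rho\right)\le0 .$$
By the strong maximum principle $f$ vanishes near $z$, and so does $u$. Hence $S$ is open and $S=V\setminus\{p\}$.

It follows that every geodesic of length $2\pi$ from $p$ is the reverse of one of the loops $c$, so $B\equiv0$ along all of them. Therefore $\exp_p^*g$ is the metric of constant curvature $1$ on the open ball of radius $\pi$. The image of this ball is dense by Myers' theorem. So $K\equiv1$, and $M$ is simply-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:index}(a) we can take $a_0=\pi$. Put $r=\crimp-\pi$. Suppose that $r>d_p$, and that $r>\pi/2$ if $n\ge3$. Then $M$ is a homotopy sphere and we take $\phi$ as in Remark~\ref{rem:class}. All paths from $p$ of length $<r$ are admissible. We claim:
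\begin{equation}
\label{eq:monodromy}
\phi_\alpha=\phi_\beta\quad\text{for any two minimal geodesics $\alpha,\beta$ from $p$ to a point $z$.}
\end{equation}
If this holds, then $\phi_z=\phi_\alpha$ is defined on all of $M$. Limits of minimal geodesics are minimal, so the family is parallel by~\eqref{eq:transport}. But then $\lambda$ attains a minimum on $M$, contradicting Lemma~\ref{lem:barrier}.

For $n\ge3$ we prove~\eqref{eq:monodromy} in the manner of Klingenberg's long homotopy lemma. Since $2r>\pi$, the pair $(\Omega_p,\Omega_p(2r))$ is $1$-connected by (M2). So $\Omega_p(2r)$ is connected, and $\alpha*\bar\beta$ can be contracted through loops of length $<2r$. For each of these loops the parameters which divide it into two pieces of length $<r$ form a non-empty open interval. Hence we can choose such a parameter continuously. This gives a path of admissible pairs from $(\alpha,\beta)$ to the pair of constant paths, and Lemma~\ref{lem:continuation} applies.

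Let $n=2$. For a unit vector $v\in T_pM$ let $\sigma_v$ be the geodesic from $p$ to the cut point $z(v)$ in direction $v$. Call $(v,w)$ {\em bad} if $z(v)=z(w)$ and $\phi_{\sigma_v}\ne\phi_{\sigma_w}$. By Lemma~\ref{lem:continuation} the bad pairs form a compact set. If it is non-empty, choose a shortest arc $J$ of the unit circle whose end points $v,w$ form a bad pair, and put $z=z(v)$. No interior point $v'$ of $J$ has $z(v')=z$, since otherwise $(v,v')$ or $(v',w)$ would be bad.

Let $G$ be the component of the complement of the Jordan curve $\sigma_v\cup\sigma_w$ into which $J$ points. A minimal geodesic from $p$ to a point of $G$ cannot meet this curve again, so its direction is interior to $J$. If the point is close to $z$, the direction is close to $v$ or to $w$. Take a small arc around $z$ which runs through $G$ from $\sigma_v$ to $\sigma_w$. By connectedness it contains a point of $G$ which is reached by two minimal geodesics, with directions $v'$ near $v$ and $w'$ near $w$. By Lemma~\ref{lem:continuation} the pair $(v',w')$ is bad. This contradicts the choice of $J$.
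\end{proof}

\section{Positive Ricci curvature and long necks}
\label{sec:necks}

Our examples have diameter close to $\pi$, like those of Anderson~\cite{An} and Otsu~\cite{Ot}. The lemmas of this section are versions of known constructions, and we prove them in the form we need. The second fundamental form ${\rm II}$ of a boundary is taken to be positive for a Euclidean ball.

We use Perelman's gluing theorem~\cite{Pe} in the version of Reiser \& Wraith~\cite[Thm.~A, Cor.~B]{RW}: {\em if two manifolds with $\Ric>\kappa$ are glued along isometric compact boundary components with ${\rm II}_1+{\rm II}_2\ge0$, then the metric can be smoothed in an arbitrarily small neighbourhood of the seam keeping $\Ric>\kappa$.}

\begin{definition}
Let $(F,g_F)$ be closed and connected with $\Ric>0$. A {\em cap} of $F$ is a compact connected manifold $X$ with $\partial X=F$ carrying a metric with $\Ric>0$ and ${\rm II}\ge0$, whose restriction to $F$ can be joined to $g_F$ through metrics with $\Ric>0$. A {\em splitting} of a closed manifold is a decomposition $X_0\cup_FX_1$ into two caps of the same $(F,g_F)$.
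\end{definition}

Products carry the product metric. If $N$ is closed and connected with $\Ric>0$, then $X\times N$ is a cap of $F\times N$.

\begin{lemma}[cf.\ Burdick~\cite{Bu}]
\label{lem:boundary}
A cap of $(F,g_F)$ has a metric with $\Ric>0$ and ${\rm II}>0$ which induces $g_F$.
\end{lemma}

\begin{proof}
A small conformal change with factor $1$ on $F$ achieves ${\rm II}>0$. Let $g_t$, $t\in\R$, be a smooth path of metrics with $\Ric>0$, equal to the boundary metric for $t\le0$ and to $g_F$ for $t\ge1$. On $[1,e^{2/\eta}]\times F$ consider $dr^2+\epsilon^2r\,g_{\eta\log r}$. On unit vectors the radial Ricci curvature is $(\dim F+O(\eta))/(4r^2)$, the tangential one is at least $c/(\epsilon^2r)-C/r^2$, and the mixed terms are $O(\eta\,\epsilon^{-1}r^{-3/2})$. So $\Ric>0$ for small $\eta$ and $\epsilon$. After multiplying lengths by $1/\epsilon$, the inner boundary has the metric $g_0$ and principal curvatures $-\epsilon/2$. We glue it to $X$ and rescale.
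\end{proof}

\begin{lemma}
\label{lem:neck}
Let $X_0\cup_FX_1$ be a splitting of an $n$-manifold and $0<D<\pi$. Then $X_0\cup([0,D]\times F)\cup X_1$ has a metric with $\Ric>n-1$ which is of the form $dt^2+f(t)^2g_F$ on the middle part.
\end{lemma}

\begin{proof}
Choose $\omega>1$ and $t_0>0$ with $\pi/\omega-2t_0>D$. For small $\epsilon$ the metric $dt^2+\epsilon^2\sin^2(\omega t)g_F$ on $[t_0,\pi/\omega-t_0]\times F$ has $\Ric>n-1$. The principal curvatures of its boundary do not depend on $\epsilon$. Give $X_0,X_1$ the metrics of Lemma~\ref{lem:boundary} and multiply lengths by $\epsilon\sin(\omega t_0)$. As $\epsilon\to0$ their Ricci curvatures and principal curvatures tend to $+\infty$, so the gluing theorem applies.
\end{proof}

\begin{lemma}[cf.\ Sha \& Yang~\cite{SY}, Reiser~\cite{Re}]
\label{lem:surgery}
Let $X$ be a cap of $F$ of dimension $a\ge3$, with a ball $D^a$ embedded in its interior. Let $N$ be closed and connected with $\Ric>0$, and let $C$ be a cap of $S^{a-1}\times N$. Then $\big((X\setminus D^a)\times N\big)\cup C$ is a cap of $F\times N$.
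\end{lemma}

\begin{proof}
In normal coordinates about an interior point the metric $g$ of $X$ differs from the metric $g_1$ of curvature $1$ by $O(r^2)$. Let $\chi$ be a cut-off function, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The metric $g+\chi(\eta\log r)(g_1-g)$ has Ricci tensor $(1-\chi)\Ric_g+\chi\Ric_{g_1}+o(1)$ as $\eta\to0$. So, after an isotopy, we can assume that $D^a$ is a small geodesic ball in a region of curvature $1$.

Near $\partial D^a$ the metric is a warped product. We continue the warping function inwards with small negative second derivative until it vanishes. This gives a smooth function $h_0$ on an interval $[0,r_1]$, $r_1<1$, with $h_0(0)=0$, $0<h_0'\le\kappa<1$ and $h_0''<0$, such that $dr^2+h_0^2g_{S^{a-1}}$ fits smoothly to $X\setminus D^a$ at $r_1$. Let $\psi$ be smooth on $(0,r_1]$, equal to $\log r$ on $(0,r_1/3]$ and to $0$ near $r_1$. Consider
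$$dr^2+h^2g_{S^{a-1}}+\epsilon^2f^2g_N,\qquad h=h_0e^{\alpha^2\psi},\quad f=e^{\alpha\psi}.$$
This metric fits to $g+\epsilon^2g_N$ at $r_1$, and its Ricci tensor has no mixed terms. With $d=\dim N$, its Ricci curvatures in the radial and the spherical directions are
$$-(a-1)\frac{h''}h-d\,\frac{f''}f\qquad\text{and}\qquad-\frac{h''}h+(a-2)\frac{1-h'^2}{h^2}-d\,\frac{h'f'}{hf}.$$
On $(0,r_1/3]$ we have $f=r^\alpha$, $h\le r$, $0<h'\le\kappa(1+\alpha^2)$ and $h''/h\le2\alpha^2/r^2$. There the two curvatures are at least $(d\alpha-O(\alpha^2))/r^2$ and $(1-\kappa^2-O(\alpha))/r^2$. On $[r_1/3,r_1]$ they are positive for $\alpha=0$. Fix a small $\alpha>0$ for which both are positive on $(0,r_1]$.

Since $h/f\to0$ as $r\to0$, for small $\epsilon$ there is $r_\epsilon$ with $\epsilon f(r_\epsilon)=h(r_\epsilon)$, and $r_\epsilon\to0$ as $\epsilon\to0$. On $[r_\epsilon,r_1]$ we then have
$$\epsilon f(r)/r\le h(r_\epsilon)/r_\epsilon\le r_\epsilon^{\alpha^2}\longrightarrow0 .$$
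The Ricci curvature in the directions of $N$ is at least $c/(\epsilon f)^2-c'/r^2$ with $c,c'>0$ independent of $\epsilon$. So it is positive on $[r_\epsilon,r_1]$ for small $\epsilon$. The boundary $r=r_\epsilon$ is $S^{a-1}\times N$ scaled by $h(r_\epsilon)$, and its principal curvatures are $O(1/r_\epsilon)=o(1/h(r_\epsilon))$. Hence we can glue in $C$ with the metric of Lemma~\ref{lem:boundary}, scaled by $h(r_\epsilon)$.
\end{proof}

\begin{lemma}[cf.\ Grove \& Ziller~\cite{GZ}]
\label{lem:homogeneous}
Let a compact connected semisimple group $G$ act on a closed manifold with cohomogeneity one and with two orbits of codimension at least $2$. Then a principal orbit defines a splitting.
\end{lemma}

\begin{proof}
Each half has the form $G\times_HD^{d+1}$, where $H$ acts linearly and is transitive on $S^d$, $d\ge1$. Fix a biinvariant metric on $G$. Let $Y$ be the round hemisphere of dimension $d+1$ or a round $d$-sphere. By O'Neill's formula $(G\times Y)/H$ has non-negative curvature.

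The horizontal space at $(e,y)$ projects onto $T_yY$ and onto $\mathfrak h_y^\perp\subset\mathfrak g$, where $\mathfrak h_y$ is the isotropy algebra. An element of $\mathfrak h_y^\perp$ commuting with $\mathfrak h_y^\perp$ is central, hence zero. So $\Ric>0$ on horizontal vectors with non-zero component in $\mathfrak g$. Other non-zero horizontal vectors occur only for the hemisphere, and then the curvature of $Y$ gives $\Ric>0$.

Thus each half has $\Ric>0$ and totally geodesic boundary $(G\times S^d)/H$. Letting the radius of $S^d$ tend to infinity, we join its boundary metric through metrics with $\Ric>0$ to the normal homogeneous metric of the principal orbit. The latter has $\Ric>0$ by the same argument.
\end{proof}

\section{Proof of Theorem 3}
\label{sec:proof-three}

Part (a) follows from (M1) and Lemma~\ref{lem:index}(b). From now on all coefficients are in $\z_2$.

For Part (b) we force loops to cross the neck of Lemma~\ref{lem:neck} many times. Let $A_1,\dots,A_r$ be closed submanifolds of $S^n$ of codimension at least $2$ with
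$$A_i\cap A_{i+1}=\emptyset,\qquad\sum_{i=1}^r(\codim A_i-1)=n-1 ,$$
and let $x,y\notin\bigcup A_i$. A {\em sweepout} is a cycle $Z$ representing the generator of $H_{n-1}(\Omega_{xy}S^n)$. Equivalently, the evaluation map from the suspension of $Z$ to $S^n$ has odd degree. Let $\Delta^r=\{0\le t_1\le\dots\le t_r\le1\}$ and consider
$$Z\times\Delta^r\longrightarrow(S^n)^r,\qquad(\gamma,t_1,\dots,t_r)\longmapsto(\gamma(t_1),\dots,\gamma(t_r)).$$
The image of the boundary misses $A_1\times\dots\times A_r$, and the dimensions are complementary. Let $\lk(A_1,\dots,A_r)\in\z_2$ be the intersection number. It is a mod $2$ version of Chen's iterated integrals~\cite{Ch}. It depends only on the homology class of $Z$. It does not depend on $x,y$ either, since we can append fixed paths avoiding the $A_i$. If it is non-zero, every sweepout contains a path which meets $A_1,\dots,A_r$ in this order.

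\begin{definition}
A splitting of $S^n$ has {\em order} $r$ if there are such submanifolds $A_1,\dots,A_r$, lying alternately in the interiors of the two caps, with $\lk(A_1,\dots,A_r)=1$.
\end{definition}

The splitting of $S^3$ into hemispheres has order $1$: take a point for $A_1$.

Regard $S^4$ as the unit sphere in the space of symmetric $3\times3$ matrices of trace zero, on which $SO(3)$ acts by conjugation. The orbit space is $[0,\pi/3]$. The principal orbits are flag manifolds $SO(3)/T$ with $T=\z_2\times\z_2$. The singular orbits are the Veronese surface $V_0$, consisting of the positive multiples of the matrices $vv^t-I/3$ with $\|v\|=1$, and $V_1=-V_0$. By Lemma~\ref{lem:homogeneous} we obtain a splitting.

\begin{lemma}
\label{lem:veronese}
$\lk(V_0,V_1,V_0)=1$, so this splitting of $S^4$ has order $3$.
\end{lemma}

\begin{proof}
Let $x$ be diagonal with distinct eigenvalues. We use the sweepout by half great circles from $x$ to $-x$. Suppose one of them meets $y_1\in V_0$, $y_2\in V_1$, $y_3\in V_0$ in this order. Then $y_2$ is a positive combination of $y_1$ and $y_3$. So the corresponding unit vectors satisfy $\sum\alpha_iv_iv_i^t=I$ with $\alpha_i>0$, which forces them to be orthogonal. Hence $y_1$ and $y_3$ commute. They also commute with $x$, which lies in their span, and therefore they are diagonal.

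The circle of diagonal matrices meets $V_0$ and $V_1$ alternately in six points. So exactly one of its two halves qualifies. At a point where the diagonal entries $i,j$ agree, the normal space of the Veronese surface is spanned by the tangent of the circle and the matrix $E_{ij}+E_{ji}$. The three points on the half circle belong to the three different pairs $\{i,j\}$. The variation fields of the sweepout are $\sin t\cdot W$ with $W$ an arbitrary off-diagonal symmetric matrix. Thus the intersection is transverse.
\end{proof}

The next construction is modelled on the Whitehead product.

\begin{lemma}
\label{lem:composition}
Let $a,b\ge3$. If $S^a$ and $S^b$ have splittings of orders $r$ and $q$, then $S^{a+b-1}$ has a splitting of order $r+q$.
\end{lemma}

\begin{proof}
Write $S^a=X_0\cup_FX_1$ with submanifolds $A_1,\dots,A_r$. Inserting a collar, write $S^b=Y_0\cup([0,1]\times N)\cup Y_1$ with submanifolds $B_1,\dots,B_q$ in the caps. We number the caps so that $A_1\subset X_1$ and $B_q\subset Y_0$. Remove from $Y_1$ a small open ball away from the $B_j$. This leaves $Y_1'\subset Y_1$ and a disc $W\subset S^b$. The sphere
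$$S^{a+b-1}=(S^{a-1}\times W)\cup(D^a\times\partial W)$$
is the union of $S^{a-1}\times[0,1]\times N$ and of
$$C_0=S^{a-1}\times Y_0,\qquad C_1=(S^{a-1}\times Y_1')\cup(D^a\times\partial W).$$
Both $C_i$ are caps of $S^{a-1}\times N$. For $C_1$ apply Lemma~\ref{lem:surgery} to $Y_1$ and the cap $S^{b-1}\times D^a$ of $S^{b-1}\times S^{a-1}$.

After a diffeomorphism of $S^a$ we can assume that two small antipodal round balls $D_i$ lie in the interior of $X_i$ and miss the $A_j$. We identify their complement with $S^{a-1}\times[0,1]$, where $\partial D_i=S^{a-1}\times\{i\}$. Then $F\times N$ divides $S^{a+b-1}$ into the two pieces $\big((X_i\setminus D_i)\times N\big)\cup C_i$. By Lemma~\ref{lem:surgery} this is a splitting. The submanifolds
$$S^{a-1}\times B_1,\ \dots,\ S^{a-1}\times B_q,\ A_1\times N,\ \dots,\ A_r\times N$$
lie alternately in its caps. We compute their number $\lk$.

Fix $w_0\in\partial W$. Choose loops $\gamma_v$ in $W$ based at $w_0$, for $v\in D^{b-1}$, which lie in $\partial W$ for $v\in\partial D^{b-1}$ and cover $(W,\partial W)$ with degree one. They extend to a sweepout of $S^b$ by loops in the removed ball. So for a generic choice the conditions $\gamma_v(t_j)\in B_j$ have an odd number of solutions $(v,t_1<\dots<t_q)$, all of them transverse.

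For $(u,v)\in\partial(D^a\times D^{b-1})$ take the loop which runs radially from $(0,w_0)$ to $(u,w_0)$, follows $(u,\gamma_v)$ and returns radially. This is a sweepout of $S^{a+b-1}$. The first $q$ incidence conditions cut out transversally one copy of $S^{a-1}\times\Delta^r$ for each of the above solutions. Its coordinates are $u$ and the remaining times, which are $\ge t_q$.

Let $\tau:W\to[0,1]$ be the collar coordinate, extended by $0$ on $Y_0$ and by $1$ on $Y_1'$. The remaining conditions say that the path $t\mapsto(u,\tau(\gamma_v(t)))\in S^a$, $t\in[t_q,1]$, meets $A_1,\dots,A_r$ in this order. Since $B_q\subset Y_0$, the function $\tau\circ\gamma_v$ runs from $0$ to $1$ on $[t_q,1]$. So these paths, extended by radii of $D_0$ and $D_1$, form a sweepout of $S^a$. Hence each solution contributes $\lk(A_1,\dots,A_r)=1$, and the total is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
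Write $n-1=3i+2j$ with $i\ge0$ and $j\in\{0,1,2\}$. From $i$ copies of $S^4$ and $j$ copies of $S^3$, Lemma~\ref{lem:composition} produces a splitting of $S^n$ of order $r=3i+j=n-1-j$. Take the metric $g$ of Lemma~\ref{lem:neck} and a point $p\notin\bigcup A_i$ in the cap not containing $A_1$. Every sweepout by loops at $p$ contains a loop meeting $A_1,\dots,A_r$ in this order. It crosses the neck at least $r$ times, and at least $r+1$ times if $r$ is odd. Hence
$$\crl_p(S^n,g)\ge2\lceil r/2\rceil D=\nu(n)D,$$
where $D<\pi$ is arbitrary.
\end{proof}

The number $\lk$ is not defined for free loops, so Part (c) needs another argument. Let $G=SO(3)$ act on the round $S^4$ as above and put
$$\PP=\{(\gamma,R)\in H^1([0,1],S^4)\times G\,;\,\gamma(1)=R\cdot\gamma(0)\}.$$
This space contains $\Lambda S^4=\{R=1\}$. The group $G$ acts on it, by conjugation on the second factor. Let $u\in H_3(\Omega_xS^4)$ be the generator. Its Pontryagin square $u^2$ generates $H_6(\Omega_xS^4)$.

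\begin{lemma}
\label{lem:square}
The image of $u^2$ in $H_6(\PP)$ has no representative in the set $\PP'=\{\sqrt{2E}<4\pi/3\}$.
\end{lemma}

\begin{proof}
Write $X_G=X\times_GEG$ for the Borel construction. We show that $u^2$ has non-zero image in $H_6(\PP_G)$, whereas $H_6(\PP')$ maps to zero.

The two projections $EG\times EG\to EG$ are equivariantly homotopic. Hence there are paths $\eta_{e,e'}$ from $e$ to $e'$ depending continuously and equivariantly on $(e,e')$. The loops $t\mapsto[\gamma(t),\eta_{e,Re}(t)]$ define a map $\PP_G\to\Lambda(S^4_G)$. On $\Lambda S^4$ it is homotopic to the map induced by the inclusion of the fibre $S^4\subset S^4_G$. Collapsing $(V_0)_G$ and $(V_1)_G$ gives a map $S^4_G\to\Sigma BT$. Put $Q=\Omega^\infty\Sigma^\infty$. The free loop space of the infinite loop space $Q\Sigma BT$ retracts up to homotopy onto its based loop space $QBT$. We obtain
$$\Omega_xS^4\longrightarrow\PP_G\longrightarrow\Lambda(\Sigma BT)\longrightarrow\Lambda(Q\Sigma BT)\longrightarrow QBT ,$$
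and the composition is homotopic to the loop map of
$$S^4\longrightarrow\Sigma(G/T)\longrightarrow\Sigma BT\longrightarrow Q\Sigma BT .$$
The latter is non-zero on $H_4$, because $H^*(BT)\to H^*(G/T)$ is onto and $X\to QX$ is injective in homology. So $u$ has non-zero image in $H_3(QBT)$, as its homology suspension shows. The Pontryagin ring $H_*(QBT)$ is a polynomial ring~\cite{DL}. Hence the image of $u^2$ is non-zero too.

Since $G$ is compact, $E$ satisfies the Palais--Smale condition on $\PP$. Its critical points are geodesics orthogonal to the orbits with $\gamma(t+1)=R\cdot\gamma(t)$. They project to periodic billiard paths in $[0,\pi/3]$, so their lengths are multiples of $2\pi/3$. Therefore $\PP'$ has the homology of $\{\sqrt{2E}<\pi\}$. Replacing longer and longer initial segments by minimal geodesics, we deform this set onto its subset of minimal geodesics, which is
$$\mathcal U=(S^4\times G)\setminus\Gamma,\qquad\Gamma=\{(x,R)\,;\,R\cdot x=-x\}.$$

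If $(x,R)\in\Gamma$, then $x$ has orthonormal eigenvectors $e_1,e_2,e_3$ with eigenvalues $\mu,0,-\mu$. Moreover $R$ is a rotation by $\pm\pi/2$ about $e_2$ or by $\pi$ about $e_1\pm e_3$. So $\Gamma$ consists of two $G$-orbits, distinguished by the angle of $R$. Acting by the rotations about $e_2$ with angles in $[0,\pi]$ gives a loop in the second orbit whose projection to $G$ is not contractible. Hence $H^1(S^4\times G)\to H^1(\Gamma)$ is injective, and by duality
$$H_6(\mathcal U)\cong H^1(S^4\times G,\Gamma)\cong\widetilde H^0(\Gamma)\cong\z_2 .$$
A generator is the hypersurface $\Theta=S^4\times\{\text{rotations by }2\pi/3\}$, which separates the two orbits.

This hypersurface is invariant, and $\Theta=G\times_{SO(2)}S^4$. So $\Theta_G$ is an $S^4$-bundle over $BSO(2)$, and every class in $H^6(\Theta_G)$ is a multiple of the generator of $H^2(BSO(2))$. On $\Theta$ this generator restricts to the pull-back of the Euler class of $SO(3)\to S^2$, which vanishes mod $2$. Hence $[\Theta]$ maps to zero in $H_6(\Theta_G)$, and so also in $H_6(\PP_G)$.
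\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(c)]
The action of $SO(3)$ on $S^4$ lifts to an action of $S^3\subset{\rm Spin}(5)=Sp(2)$ on $S^7$. It commutes with the action of $S^3$ along the Hopf fibres. The orbits of $S^3\times S^3$ are the preimages of the orbits in $S^4$ under the Hopf map. Lemmas~\ref{lem:homogeneous} and~\ref{lem:neck} give a metric $g$ with $\Ric>6$ on $S^7=X_0\cup([0,D]\times F)\cup X_1$, where we identify the slices $\{t\}\times F$ with principal orbits.

Let $\theta>\pi/(3D)$. We compose the Hopf map with an equivariant map of $S^4$ which moves points along the geodesics orthogonal to the orbits. In this way we obtain a smooth map $f:S^7\to S^4$, homotopic to the Hopf map, with $f(X_i)=V_i$ and such that $d(V_0,f)$ is a $\theta$-Lipschitz function of $t$ on the neck. By compactness there is $C$ such that for all $v\in T_yS^7$
\begin{equation}
\label{eq:decomposition}
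df(v)=\xi\cdot f(y)+w\quad\text{with}\quad\xi\in\mathfrak g,\ \|\xi\|\le C\|v\|,\ \|w\|\le\theta\|v\| .
\end{equation}

Suppose $\crl(S^7,g)<4\pi/(3\theta)$. Since $H_5(S^7)=H_6(S^7)=0$, relative and absolute classes of degree $6$ agree. So the generator of $H_6(\Omega_pS^7)$ is homologous in $\Lambda S^7$ to a cycle on which $\sqrt{2E}\le b<4\pi/(3\theta)$. The Hopf fibration gives $\Omega_xS^4\simeq S^3\times\Omega_pS^7$. Hence the image $Z$ of this cycle under $f$ represents $u^2$.

We now shorten $Z$ in $\PP$ as in a Cheeger deformation. For $\delta>0$ and $w\in T_xS^4$ let $\xi_\delta(w)\in\mathfrak g$ minimize $\|w-\xi\cdot x\|^2+\delta\|\xi\|^2$. Then $\xi_\delta$ is a smooth $\mathfrak g$-valued one-form. For $\gamma\in\Lambda S^4$ and $\tau\in[0,1]$ solve $R_\tau'=\tau\,\xi_\delta(\gamma')R_\tau$ with $R_\tau(0)=1$. The pairs $(R_\tau^{-1}\cdot\gamma,R_\tau(1)^{-1})$ define a homotopy of the inclusion $\Lambda S^4\subset\PP$. For $\tau=1$ the path has speed $\|\gamma'-\xi_\delta(\gamma')\cdot\gamma\|$. By~\eqref{eq:decomposition} the homotopy carries $Z$ into $\{\sqrt{2E}\le b\sqrt{\theta^2+\delta C^2}\}$. For small $\delta$ this set lies in $\PP'$, which contradicts Lemma~\ref{lem:square}.

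Letting $\theta\to\pi/(3D)$ we obtain $\crl(S^7,g)\ge4D$, where $D<\pi$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} M.~T.~Anderson, Metrics of positive Ricci curvature with large diameter, {\em Manuscripta Math.} 68 (1990), 405--415.
\bibitem{BCK} F.~Balacheff, C.~Croke and M.~Katz, A Zoll counterexample to a geodesic length conjecture, {\em Geom. Funct. Anal.} 19 (2009), 1--10.
\bibitem{Bu} B.~L.~Burdick, Ricci-positive metrics on connected sums of products with arbitrarily many spheres, arXiv:1811.11906.
\bibitem{CC} J.~Cheeger and T.~H.~Colding, On the structure of spaces with Ricci curvature bounded below~I, {\em J. Differential Geom.} 46 (1997), 406--480.
\bibitem{Ch} K.-T.~Chen, Iterated path integrals, {\em Bull. Amer. Math. Soc.} 83 (1977), 831--879.
\bibitem{Co1} T.~H.~Colding, Shape of manifolds with positive Ricci curvature, {\em Invent. Math.} 124 (1996), 175--191.
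\bibitem{Co2} T.~H.~Colding, Large manifolds with positive Ricci curvature, {\em Invent. Math.} 124 (1996), 193--214.
\bibitem{DL} E.~Dyer and R.~K.~Lashof, Homology of iterated loop spaces, {\em Amer. J. Math.} 84 (1962), 35--88.
\bibitem{GZ} K.~Grove and W.~Ziller, Cohomogeneity one manifolds with positive Ricci curvature, {\em Invent. Math.} 149 (2002), 619--646.
\bibitem{GW} L.~Guijarro and F.~Wilhelm, Focal radius, rigidity, and lower curvature bounds, {\em Proc. London Math. Soc.} 116 (2018), 1519--1552.
\bibitem{IK} Y.~Itokawa and R.~Kobayashi, The length of the shortest closed geodesics on a positively curved manifold, arXiv:0805.2793.
\bibitem{MS} D.~M\'aximo and H.~Stufflebeam, Stability of convex spheres, arXiv:2312.13995.
\bibitem{Mi} J.~Milnor, {\em Morse theory}, Ann. of Math. Studies 51, Princeton Univ. Press, 1963.
\bibitem{Ot} Y.~Otsu, On manifolds of positive Ricci curvature with large diameter, {\em Math. Z.} 206 (1991), 255--264.
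\bibitem{Pe} G.~Perelman, Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers, in: {\em Comparison geometry}, MSRI Publ. 30 (1997), 157--163.
\bibitem{Ra1} H.-B.~Rademacher, Critical values of homology classes of loops and positive curvature, {\em J. Differential Geom.} 119 (2021), 141--158; numbering as in arXiv:1707.09618.
\bibitem{Ra2} H.-B.~Rademacher, Upper bounds for the critical values of homology classes of loops, arXiv:2203.14051.
\bibitem{Re} P.~Reiser, Generalized surgery on Riemannian manifolds of positive Ricci curvature, arXiv:2103.05517.
\bibitem{RW} P.~Reiser and D.~J.~Wraith, A generalization of the Perelman gluing theorem and applications, arXiv:2308.06996.
\bibitem{Ro} R.~Rotman, Positive Ricci curvature and the length of a shortest periodic geodesic, arXiv:2203.09492.
\bibitem{SY} J.-P.~Sha and D.~Yang, Positive Ricci curvature on the connected sums of $S^n\times S^m$, {\em J. Differential Geom.} 33 (1991), 127--137.
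\end{thebibliography}
\end{document}
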